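\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Cov}{\operatorname{Cov}}

\title[Hewitt--Savage Law]{The Hewitt--Savage Law and Plane Rotators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Exchangeable events of independent random variables with countable range are shown to be trivial
whenever an associated plane rotator model is completely ordered at a universal temperature.
For uniformly elliptic distributions, order at all temperatures is necessary and sufficient for
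this zero-one law to hold along random subsequences of every density.
\end{abstract}
\maketitle

\section{Introduction}
The zero-one law of Hewitt and Savage \cite{HS} says that permutation invariant events of an
independent and identically distributed sequence are trivial.
In 1979 Aldous and Pitman \cite{AP} took up the problem of deciding when this remains true for
independent variables $X_n$ with different distributions $p_n$. They found the necessary condition
\begin{equation}\label{cut}
\sum_n \min\{p_n(B), 1-p_n(B)\} \in \{0,\infty\}
\quad\text{for every set $B$,}
\end{equation}
proved that it is sufficient when the range is finite, and gave a stronger sufficient condition for
general ranges (see also \cite{Ge}). The same gap between finite and infinite ranges appears in the
recent work \cite{BCRT} on weighted exchangeability.

Here we treat countable ranges. Put a plane rotator at each point of the range and couple
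the rotators at $s$ and $t$ with strength
\[
J_{st} = \sum_n p_n(s)p_n(t).
\]
Call this ferromagnet frozen if any two coupled rotators have correlation one.
We prove, for arbitrary $p_n$, that the zero-one law holds as soon as the ferromagnet is frozen at a
certain universal temperature. If the non-zero values of the $p_n$ are bounded away from zero,
we prove that the following conditions are equivalent.
\begin{enumerate}
\item
For every positive density, almost every random subsequence of that density obeys the zero-one law.
\item
The ferromagnet is frozen at every temperature.
\end{enumerate}
For a finite range both reduce to \eqref{cut}.

The subsequences cannot be omitted from this equivalence, because the zero-one law itself can have
a phase transition. We construct two-valued variables with a common bias $p$ whose exchangeable
events are trivial for $p_c \le p \le 1/2$, and determine all but finitely many of the variables for
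$p < p_c$. In particular, no criterion for the full sequence can be insensitive to bounded changes of
density, as \eqref{cut} is. What our necessary condition leaves undecided is stated in
Remark~\ref{limits}.

\section{Preliminaries}
Let $S$ be a countable set and let $X_1, X_2, \dots$ be the coordinates of $S^\N$ under the product of
probability measures $p_n$. The exchangeable $\sigma$-field $\cE$ consists of the measurable sets which
are invariant under finite permutations of coordinates.
For $0 < u \le 1$, let $R_u \subset \N$ contain each index independently with probability $u$.
We say that $\HS(u)$ holds if the subsequence $(X_n)_{n \in R_u}$ has a trivial exchangeable
$\sigma$-field for almost every $R_u$. Thus $\HS(1)$ is the triviality of $\cE$.
Distinct points $a, b \in S$ are \textbf{linked} if $p_n(a)p_n(b) > 0$ for some $n$.

Let $L$ be the free abelian group with basis $\{e_s\}_{s \in S}$, whose dual group is $\T^S$.
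A function on $\T^S$ is called \textbf{ferromagnetic} if it has the form
$\sum_{z \in L} c_z \cos(z\cdot\theta)$ with $c_z \ge 0$ and $\sum c_z < \infty$.
This class is closed under sums, products and exponentials. For a ferromagnetic $H$, set
\[
\langle f\rangle_H = \int f e^H d\theta \Big/ \int e^H d\theta,
\]
and write $\Cov_H$ for the associated covariance.
The following is due to Ginibre \cite{Gi} for finite sums, and extends by uniform convergence.

\begin{Theorem}[Ginibre Inequality]\label{ginibre}
If $f$, $g$ and $H$ are ferromagnetic, then $\langle f\rangle_H \ge 0$ and $\Cov_H(f,g) \ge 0$.
Consequently $\langle f\rangle_{H+g} \ge \langle f\rangle_H$.
\end{Theorem}

We use the ferromagnetic functions
\[
h_n(\theta) = \Bigl|\sum_s p_n(s) e^{i\theta_s}\Bigr|^2,
\qquad
\tilde h_n(\theta) = \Bigl|\sum_s \sqrt{p_n(s)}\, e^{i\theta_s}\Bigr|^2,
\]
the second only when $\sum_s \sqrt{p_n(s)} < \infty$.
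The sequence $(h_n)$ is \textbf{frozen at $\beta > 0$} if
\[
\lim_{N\to\infty} \langle \cos(\theta_a - \theta_b)\rangle_{\beta(h_1 + \dots + h_N)} = 1
\]
for all linked $a$, $b$, and likewise for $(\tilde h_n)$.
By Theorem~\ref{ginibre} the limit exists and increases with $\beta$.

An \textbf{occupation law} is the distribution on $L$ of a finite sum $e_{V_1} + \dots + e_{V_N}$, where
the $V_i$ are independent and $S$-valued. Examples are the law $P_I$ of
$Z_I = \sum_{n \in I} e_{X_n}$ for a finite $I \subset \N$, and the fair coin
$c_{st} = (\delta_{e_s} + \delta_{e_t})/2$. The next fact is well known.

\begin{Theorem}[Log-Concavity]\label{logconcave}
Let $P$ be an occupation law, $z \in L$ and $s \ne t$. Then $a_k = P(z + k(e_s - e_t))$ satisfies
$a_j^{l-k} \ge a_k^{l-j} a_l^{j-k}$ for $k < j < l$.
\end{Theorem}

Indeed, the $a_k$ are coefficients of $\prod_i \sum_{v \in T} \PP(V_i = v)x_v$ for a finite
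$T \subset S$. This homogeneous polynomial is stable or zero, a property preserved by differentiation
and by real specialization of variables (\cite[Lemma~2.4]{W}). Hence the $a_k$ are, up to a shift of
the index, the coefficients of a polynomial in one variable which is real-rooted or zero,
and Newton's inequalities apply.

Given distinct $a, b \in S$, put $y = e_a - e_b$. For a probability measure $P$ on $L$, define
\[
O(P) = \sum_z \min\{P(z), P(z+y)\},
\qquad
\Phi(P) = \sum_z \frac{P(z)P(z+y)}{P(z) + P(z+y)},
\]
with the convention $0/0 = 0$. The dependence on $a$, $b$ is suppressed.
Note that $1 - O(P)$ is the total variation distance between $P$ and its translate by $y$, and that
\begin{equation}\label{compare}
\Phi(P) \le O(P) \le 2\Phi(P) \le \sum_z \sqrt{P(z)P(z+y)} \le 1.
\end{equation}
Both $O$ and $\Phi$ are concave and translation invariant, so they do not decrease under convolution.
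The following lemma is standard, its first part being the coupling of Mineka \cite{Mi}.

\begin{Lemma}\label{coupling}~
\begin{enumerate}
\item
Suppose that, for each linked pair, there are disjoint finite sets $I_j$ with
$\sum_j O(P_{I_j}) = \infty$. Then $\cE$ is trivial.
\item
If $\cE$ is trivial and $p_n(a)p_n(b) > 0$, then $O(P_{[1,N]\setminus\{n\}}) \to 1$ as $N \to \infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Fix $l$ and discard the finitely many $I_j$ which meet $[1,l]$.
The law $P_{I_j}$ is a mixture in which a component of weight $O(P_{I_j})$ has the convolution factor
$(\delta_0 + \delta_y)/2$. When components are chosen independently, this one is almost surely chosen
for infinitely many $j$. Since $O$ tends to one on the convolution powers of
$(\delta_0 + \delta_y)/2$, concavity gives $O(P_{(l,N]}) \to 1$.

For $A \in \cE$, the conditional probability $\PP(A|X_1, \dots, X_N)$ is a function of $Z_{[1,N]}$.
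Changing one of $X_1, \dots, X_l$ from $b$ to $a$ within its support therefore changes
$\PP(A|X_1, \dots, X_l)$ by at most $1 - O(P_{(l,N]})$, for every $N>l$.
So this conditional probability is constant for each $l$, and $A$ is trivial.

(2) The $\sigma$-fields $\sigma(Z_{[1,N]}, X_{N+1}, X_{N+2}, \dots)$ decrease to $\cE$. By the reverse
martingale theorem, $\PP(X_n = a|Z_{[1,N]}) \to p_n(a)$ in $L^1$, and the same holds for $b$.
Hence the total variation distance between the conditional laws of $Z_{[1,N]}$ given $X_n = a$ and
given $X_n = b$ tends to zero.
\end{proof}

\section{Sufficient Condition}
We compare occupation laws with rotators by replacing one convolution factor at a time.
Such replacements are familiar from the information-percolation bounds of \cite{AB} and \cite{PW}.

Given $P$, set $m(z) = P(z) + P(z+y)$ and $r(z) = P(z)/m(z)$, so that
$\Phi(P) = 1 - \sum_z m(z)r(z)^2$. For a probability measure $\pi$ on $L$, the \textbf{gain}
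$G(P,\pi) = \Phi(P*\pi) - \Phi(P)$ is concave in $\pi$. It is a sum of weighted variances:
\begin{align}
G(P,\pi) &= \sum_x \min_{\rho \in \mathbb R} \sum_v \pi(v)m(x-v)\,(r(x-v) - \rho)^2 \label{gain1}\\
&= \frac12 \sum_{x,v,w} \frac{\pi(v)m(x-v)\,\pi(w)m(x-w)}{(\pi*m)(x)}\,
(r(x-v) - r(x-w))^2. \label{gain2}
\end{align}
To a pair $z, z' \in L$ we attach the number
\[
D(z,z') = \min\{m(z), m(z')\}\,(r(z) - r(z'))^2,
\]
and we put $D_{st} = \sum_z D(z, z + e_s - e_t)$. From \eqref{gain2},
\begin{equation}\label{coin}
D_{st} \le 4\,G(P, c_{st}).
\end{equation}
Note also that $m(z) = 2(P*c_{ab})(z + e_a)$. If $P$ is an occupation law, then $m/2$ is therefore a
translate of one.

Let $\sigma_{st}$ be the law of $\xi\,(e_s - e_t)$, where $\xi$ is the difference of two independent
Poisson variables of mean $1/2$. Its Fourier transform is $e^{\cos(\theta_s - \theta_t) - 1}$.

\begin{Lemma}\label{poisson}
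If $P$ is a finite convolution of occupation laws and laws of the form $\sigma_{s't'}$, then
$G(P,\sigma_{st}) \le 4000\, G(P, c_{st})$.
\end{Lemma}

\begin{proof}
We may assume $s \ne t$. Both $G(P,\sigma_{st})$ and $D_{st}$ are sums over the lines
$z + \Z(e_s - e_t)$. Fix a line on which $m$ does not vanish identically, identify it with $\Z$, and
write $m_k$, $r_k$. By binomial approximation, each $\sigma_{s't'}$ is a limit in total variation of
translates of occupation laws. Thus $(m_k)$ satisfies the inequality of Theorem~\ref{logconcave}.

For $x \in \Z$, let $k(x)$ maximize $m_k 2^{-|x-k|}$, and take $\rho = r_{k(x)}$ in \eqref{gain1}.
Consider $k$ with $m_k > 0$ and $d = |k(x) - k| \ge 1$, and put $v = x - k$. Then
\[
m_{k(x)} \ge m_k 2^{|x - k(x)| - |v|} \ge m_k 2^{d} 4^{-|v|}.
\]
Let $k_i$ be the point at distance $i$ from $k$ in the direction of $k(x)$. Log-concavity gives
$m_{k_i} \ge m_k 2^i 4^{-|v|}$ for $0 \le i \le d$. By the Schwarz inequality and $\sum i^{-2} \le 2$,
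\[
m_k (r_k - r_{k(x)})^2
\le 2\sum_{i=1}^d i^2 m_k (r_{k_i} - r_{k_{i-1}})^2
\le 4^{|v|} \sum_{i=1}^d i^2 2^{2-i} D(k_{i-1}, k_i).
\]
Extend the last sum to all $i \ge 1$ and to both directions from $k$. Then sum over $k$ and average $v$
with respect to the law of $\xi$. Each bond is the $i$-th one from exactly two points $k$.
Since $\sum i^2 2^{-i} = 6$ and $\E\, 4^{|\xi|} \le e^3$, summation over the lines gives
$G(P,\sigma_{st}) \le 48 e^3 D_{st}$. Now use \eqref{coin} and $192e^3 < 4000$.
\end{proof}

The next lemma is an approximate exchange property of the kind studied in \cite{ALOVV}.
We prove it by the usual switching of matchings along an alternating path.

\begin{Lemma}\label{exchange}
Let $P$ be an occupation law, and suppose that $P(z)P(z') > 0$ and $\|z - z'\|_1 = 2k$.
Then there is a chain $z = z^0, z^1, \dots, z^k = z'$, monotone in every coordinate and with steps of
the form $e_t - e_s$, such that
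\[
P(z^i) \ge \min\{P(z), P(z')\}/\sqrt{k!}
\quad\text{for all $i$.}
\]
\end{Lemma}

\begin{proof}
Let $P$ be given by $V_1, \dots, V_N$ and assume $k \ge 1$. Put
$[z] = \{(s,j) : 1 \le j \le z_s\}$ and call $s$ the colour of $(s,j)$.
Give a map $\varphi : \{1, \dots, N\} \to S \times \N$ the weight
$\prod_i \PP(V_i = \text{colour of } \varphi(i))$.
The bijections onto a set with $w_s$ elements of each colour $s$ have total weight $w!\,P(w)$, where
$w! = \prod_s w_s!$.

Fix $\alpha \in [z] \setminus [z']$, of colour $s$. Given bijections $\varphi$ onto $[z]$ and $\psi$
onto $[z']$, apply $\psi\varphi^{-1}$ repeatedly to $\alpha$ until a point
$\gamma \in [z'] \setminus [z]$ is reached. Interchange the values of $\varphi$ and $\psi$ at the
indices met on the way. We obtain bijections onto $([z] \setminus \{\alpha\}) \cup \{\gamma\}$ and
$([z'] \setminus \{\gamma\}) \cup \{\alpha\}$ with the same product of weights.
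The operation is injective, since the path can be retraced from $\alpha$.
There are $k$ choices of $\gamma$. So, for some $t$ with $z_t < z'_t$, the points
$w = z - e_s + e_t$ and $w' = z' + e_s - e_t$ satisfy
\[
z!\,z'!\,P(z)P(z') \le k\, w!\,w'!\,P(w)P(w').
\]
Moreover
\[
\frac{w!\,w'!}{z!\,z'!} = \frac{(z_t + 1)(z'_s + 1)}{z'_t\, z_s} \le 1.
\]
Hence $P(w)$ or $P(w')$ is at least $\min\{P(z), P(z')\}/\sqrt{k}$.
Replace $z$ by $w$ or $z'$ by $w'$ accordingly, and use induction on $k$.
\end{proof}

\begin{Lemma}\label{coins}
Let $P$ be an occupation law and let $s_1, \dots, s_{2k}$ be independent with law $p_n$. Then
\[
\E\, G(P, c_{s_1s_2} * \dots * c_{s_{2k-1}s_{2k}}) \le 4k^3 8^k \sqrt{k!}\; G(P, P_{\{n\}}).
\]
\end{Lemma}

\begin{proof}
First fix the points $s_i$. The convolution $\pi$ of the coins is the average of $2^k$ point masses,
counted with repetition. In \eqref{gain2} we may let $v$ and $w$ run over these, with weights $2^{-k}$.
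This gives
\[
G(P,\pi) \le \frac12\, 2^{-k} \sum_{v,w} \sum_x D(x - v, x - w).
\]
Fix $v$ and $w$. Their difference is supported by the $s_i$ and has norm at most $2k$.
By Lemma~\ref{exchange} applied to $m$ and by the Schwarz inequality, a non-zero term satisfies
\[
D(x - v, x - w) \le k\sqrt{k!}\, \sum_i D(z^{i-1}, z^i)
\]
for a monotone chain from $x - v$ to $x - w$. The points $x - z^i$ lie coordinatewise between $v$ and
$w$, and there are at most $\prod_s(|v_s - w_s| + 1) \le 4^k$ such points.
A given bond is therefore used by at most $4^k$ values of $x$. It follows that
\[
G(P,\pi) \le \frac12\, k\, 8^k \sqrt{k!}\, \sum_{i<j} D_{s_is_j}.
\]
The last sum has at most $2k^2$ terms. Since $\E\, c_{s_is_j} = P_{\{n\}}$, concavity and
\eqref{coin} give $\E\, D_{s_is_j} \le 4\,G(P, P_{\{n\}})$.
\end{proof}

\begin{Proposition}\label{lower}
Let $0 < u \le 1$ and $\beta = 10^{-7}u$. For every finite $I \subset \N$,
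\[
\E\, \Phi(P_{I \cap R_u}) \ge
\frac14\, \langle \cos(\theta_a - \theta_b)\rangle_{\beta \sum_{n \in I} h_n}.
\]
\end{Proposition}

\begin{proof}
For $\kappa > 0$, let $\Gamma_\kappa$ be the random list to which each $n \in I$ independently
contributes a Poisson number, of mean $\kappa$, of independent pairs $(s,t)$ with law
$p_n \otimes p_n$. Put $\kappa = u/128$, $\gamma = \kappa/4000$ and $f = \cos(\theta_a - \theta_b)$.

Since $k^3 \le 8^{k-1}$ for $k \ge 1$, we have
\[
\sum_{k \ge 1} e^{-\kappa}\frac{\kappa^k}{k!}\, 4k^3 8^k \sqrt{k!}
\le \frac{32\kappa}{1 - 64\kappa} \le u.
\]
In $P_{I \cap R_u}$ the factor $P_{\{n\}}$ is present with probability $u$. Replace it by the coins
$c_{st}$ of the pairs contributed by $n$. Lemma~\ref{coins}, applied conditionally on all other
factors, shows that this does not increase the expectation of $\Phi$. Do this for each $n$ in turn.

Next replace the coins one at a time, each $c_{st}$ by $\sigma_{st}$ with probability $1/4000$ and by
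$\delta_0$ otherwise. By Lemma~\ref{poisson}, the expectation of $\Phi$ again does not increase.
The surviving pairs form a copy of $\Gamma_\gamma$. Thus
\[
\E\,\Phi(P_{I \cap R_u}) \ge \E\,\Phi(Q),
\]
where $Q$ is the convolution of the $\sigma_{st}$ over $(s,t) \in \Gamma_\gamma$.

Put $H = \sum_{(s,t) \in \Gamma_\gamma} \cos(\theta_s - \theta_t)$.
Fourier inversion gives $Q(z) = Q(0)\langle \cos(z\cdot\theta)\rangle_H$, and so
Theorem~\ref{ginibre} yields
\[
Q(z + y) + Q(z - y) \ge 2\langle f\rangle_H\, Q(z)
\]
(see \cite{RS} for the corresponding inequality for Gaussians on lattices). Hence
\[
\min\{Q(z), Q(z+y)\} + \min\{Q(z), Q(z-y)\} \ge \langle f\rangle_H\, Q(z).
\]
Summing over $z$ and using \eqref{compare}, we get $\Phi(Q) \ge \langle f\rangle_H/4$.

It remains to replace, for one $n$ at a time, the random terms of $H$ contributed by $n$ with
$\beta h_n$. Condition on the sum $F$ of the other terms, which is ferromagnetic.
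Adding $g$ to $F$ increases the mean of $f$ by $\Cov_F(f, e^g)/\langle e^g\rangle_F$.
Put $C_k = \Cov_F(f, h_n^k) \ge 0$. For $g = \beta h_n \ge 0$, the increase is at most
$\sum_{k \ge 1} \beta^k C_k/k!$.

Now let $g$ be a sum of $k$ terms $\cos(\theta_{s} - \theta_{t})$ contributed by $n$.
Then $\langle e^g\rangle_F \le e^k$, and $e^g$ minus the product of these terms is ferromagnetic.
The product has expectation $h_n^k$ with respect to the random pairs.
So the expected increase due to the random terms is at least
\[
\sum_{k \ge 1} e^{-\gamma}\frac{\gamma^k}{k!}\, e^{-k} C_k
\ge \sum_{k \ge 1} \frac{(\gamma e^{-2})^k}{k!}\, C_k.
\]
Since $\gamma e^{-2} \ge \beta$, no replacement increases the expected mean of $f$.
\end{proof}

\begin{Theorem}[Sufficiency]\label{sufficiency}
Let $(p_n)$ be any sequence of probability measures on a countable set and let $0 < u \le 1$.
If $(h_n)$ is frozen at $10^{-7}u$, then $\HS(u)$ holds.
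In particular, $\cE$ is trivial if $(h_n)$ is frozen at $10^{-7}$.
\end{Theorem}

\begin{proof}
Let $a$, $b$ be linked and $\beta = 10^{-7}u$. Since $0 \le h_n \le 1$, omitting
$h_1, \dots, h_l$ multiplies the mean of $1 - \cos(\theta_a - \theta_b)$ by at most $e^{\beta l}$.
We can therefore choose consecutive finite intervals $I_j$ with
\[
\langle \cos(\theta_a - \theta_b)\rangle_{\beta\sum_{n \in I_j} h_n} \ge 1/2.
\]
The variables $O(P_{I_j \cap R_u})$ are independent and take values in $[0,1]$.
By Proposition~\ref{lower} their means are at least $1/8$, so their sum diverges almost surely.
There are only countably many linked pairs, and Lemma~\ref{coupling}(1) applies to almost every
subsequence.
\end{proof}

\begin{Remark}
The theorem contains the finite case of \cite{AP}. Assume that $S$ is finite and \eqref{cut} holds.
Let $B$ be the set of points reached from $a$ through pairs with $J_{st} = \infty$.
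Then $\sum_n p_n(B)(1 - p_n(B))$ is finite, hence zero, and $B$ contains every point linked to $a$.
If $J_{st} = \infty$, comparison with a single bond shows that the mean of
$|e^{i\theta_s} - e^{i\theta_t}|^2$ tends to zero.
By the triangle inequality, $(h_n)$ is frozen at every $\beta$.
\end{Remark}

\section{Necessary Condition}
For the converse we take two independent copies of a Poisson system and condition them to have the
same occupation numbers. A rotator correlation then becomes a Hellinger integral.
Correlations of these two kinds are also compared in the physics of mixed states \cite{Le}.
The marks in the proof below are of Fortuin--Kasteleyn type \cite{FK}.

\begin{Proposition}\label{upper}
Suppose that $\sum_s \sqrt{p_n(s)} \le K$ for all $n$. Let $0 < u < 1$, $\tau = -\log(1 - u)$ and
$\beta = 12K^2\tau + 2K\sqrt{\tau}$. For every finite $I \subset \N$,
\[
2\,\E\, \Phi(P_{I \cap R_u}) \le
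\langle \cos(\theta_a - \theta_b)\rangle_{\beta \sum_{n \in I} \tilde h_n}.
\]
\end{Proposition}

\begin{proof}
Put $M = \lceil 48K^2\tau\rceil$ and $\lambda = \sqrt{3\tau/M}$. Then $K \ge 1$, $\lambda K \le 1/4$
and $M\lambda K \le \beta$. Let $o_n$ be a point at which $p_n$ is maximal, so that
$\sqrt{p_n(o_n)} \ge 1/K$.

Call a pair $\alpha = (n,j)$ with $n \in I$ and $1 \le j \le M$ a block. Take independent Poisson
variables $\xi_\alpha(s)$ of mean $\lambda\sqrt{p_n(s)}$, and set
\[
W = \sum_{\alpha = (n,j)} \sum_s \xi_\alpha(s)\,(e_s - e_{o_n}).
\]
This is almost surely a finite sum. Let $(\xi', W')$ be an independent copy of $(\xi, W)$.
The Fourier transform of the law of $W - W'$ is $\prod_\alpha w_\alpha$, where
\[
w_\alpha(\theta) = \exp\Bigl(2\lambda \sum_s \sqrt{p_n(s)}\,
\bigl(\cos(\theta_s - \theta_{o_n}) - 1\bigr)\Bigr) \in [c, 1],
\qquad c = e^{-4\lambda K}.
\]
The conditional law of $W$ given $W = W'$ is $Q(z) = \PP(W = z)^2/\PP(W = W')$. By \eqref{compare},
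\begin{equation}\label{double}
2\Phi(Q) \le \sum_z \sqrt{Q(z)Q(z+y)}
= \frac{\PP(W - W' = y)}{\PP(W - W' = 0)}
= \langle \cos(\theta_a - \theta_b)\rangle_H,
\end{equation}
where $H = 2M\lambda \sum_{n \in I} \sum_{s \ne o_n} \sqrt{p_n(s)} \cos(\theta_s - \theta_{o_n})$.
The difference $\beta\sum_{n \in I} \tilde h_n - H$ is ferromagnetic.
By Theorem~\ref{ginibre}, it is enough to show that $\Phi(Q) \ge \E\,\Phi(P_{I \cap R_u})$.

Put $d_\alpha = \xi_\alpha - \xi'_\alpha$. Since $\PP(d_\alpha = 0) \ge e^{-2\lambda K} \ge c$, we can
use independent randomization in each block to mark it as closed with probability exactly $c$, and
only when $d_\alpha = 0$. The other blocks are marked open.
The probability that $W = W'$ and that the marks have prescribed values is the integral over $\T^S$ of
a product, with a factor $c$ for each closed block and a factor $w_\alpha - c \ge 0$ for each open one.
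Given $W = W'$ and all other marks, the block $\alpha$ is therefore closed with probability
\[
c\int F\,d\theta \Big/ \int w_\alpha F\, d\theta \ \ge\ c,
\]
where $F \ge 0$ is the product of the other factors.
So, given $W = W'$, the set of closed blocks stochastically dominates a Bernoulli set of density $c$.

Now condition on all the $d_\alpha$ and all the marks. These determine whether $W = W'$, and the
$\xi_\alpha$ remain independent. For a closed block, the conditional probability that
$\xi_\alpha = (k_s)_{s \in S}$ is proportional to
\[
\prod_s \frac{(\lambda^2 p_n(s))^{k_s}}{(k_s!)^2},
\]
and these weights add up to at most $e^{\lambda^2}$.
Consider the configurations with $\sum_s k_s = 1$. They show that the contribution of a closed block
to $W$ is a mixture in which the law of $e_{X_n} - e_{o_n}$ has weight $\lambda^2 e^{-\lambda^2}$.
Choose components of these mixtures independently, and let $B$ be the set of $n$ for which this
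component is chosen in at least one closed block $(n,j)$.

Then $Q$ is a mixture of laws having $P_B$ as a convolution factor, so that
$\Phi(Q) \ge \E\,\Phi(P_B)$, the expectation being conditional on $W = W'$.
Since $c\lambda^2 e^{-\lambda^2} \ge \lambda^2 e^{-17/16} \ge \tau/M$, the set $B$ dominates a
Bernoulli subset of $I$ of density $1 - (1 - \tau/M)^M \ge u$.
As $\Phi(P_B)$ increases with $B$, the proof is complete.
\end{proof}

\begin{Theorem}[Necessity]\label{necessity}
Let $K$, $u$ and $\beta$ be as in Proposition~\ref{upper}.
If $\HS(u)$ holds, then $(\tilde h_n)$ is frozen at $\beta$.
\end{Theorem}

\begin{proof}
Let $p_n(a)p_n(b) > 0$. By Lemma~\ref{coupling}(2), we have
$O(P_{(R_u \cap [1,N]) \setminus \{n\}}) \to 1$ almost surely on the event $n \in R_u$.
This convergence is independent of that event, so it holds almost surely.
Hence $2\,\E\,\Phi(P_{R_u \cap [1,N]}) \to 1$, and Proposition~\ref{upper} applies.
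\end{proof}

We call $(p_n)$ \textbf{uniformly elliptic} if there is $\delta > 0$ such that every non-zero value
$p_n(s)$ is at least $\delta$.

\begin{Theorem}[Zero-One Criterion]\label{criterion}
For a uniformly elliptic sequence on a countable set, the following conditions are equivalent.
\begin{enumerate}
\item
$\HS(u)$ holds for every $u \in (0,1]$.
\item
$\HS(u)$ holds for arbitrarily small $u > 0$.
\item
$(h_n)$ is frozen at every $\beta > 0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Condition (3) implies (1) by Theorem~\ref{sufficiency}, and (1) implies (2).
Assume (2). Theorem~\ref{necessity} applies with $K = \delta^{-1/2}$, and its $\beta$ tends to zero
with $u$. Since $\delta^{-1}h_n - \tilde h_n$ is ferromagnetic, $(h_n)$ is frozen at $\beta/\delta$
whenever $(\tilde h_n)$ is frozen at $\beta$. This gives (3).
\end{proof}

\begin{Corollary}
Let $(p_n)$ be uniformly elliptic and satisfy the conditions of Theorem~\ref{criterion}.
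Let $(q_n)$ be any sequence with the same linked pairs such that, for some $\varepsilon > 0$,
\[
\sum_n q_n(s)q_n(t) \ge \varepsilon \sum_n p_n(s)p_n(t)
\quad\text{for all $s \ne t$.}
\]
Then $(q_n)$ satisfies $\HS(u)$ for every $u \in (0,1]$.
\end{Corollary}

\begin{proof}
The function $h_1 + \dots + h_N$ has finitely many bonds. For large $N'$ their couplings are at most
$2/\varepsilon$ times those given by $q_1, \dots, q_{N'}$.
By Theorem~\ref{ginibre}, the model of $(q_n)$ is frozen at every $\beta$.
Now apply Theorem~\ref{sufficiency}.
\end{proof}

\begin{Remark}\label{limits}
Theorem~\ref{necessity} requires $u < 1$. We do not know whether $\HS(1)$ alone forces a uniformly
elliptic sequence to be frozen at some finite $\beta$.
Without uniform ellipticity, Theorems~\ref{sufficiency} and \ref{necessity} involve different
couplings, and we claim no equivalence.
\end{Remark}

\section{Phase Transition}
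We finally describe a family for which $\HS(1)$ can be decided exactly. As in Kakutani's theorem
\cite{Ka}, the convergence of a series separates two extreme alternatives.

Let $\ell_1 \le \ell_2 \le \cdots$ be positive integers, and let $2^{\nu(i)-1}$ be the largest power of
two dividing $i$. Start from a single edge, numbered $1$. At step $i = 1, 2, \dots$, join the two ends
of edge $\nu(i)$ by a new path $v_0, v_1, \dots, v_{2\ell_i}$ with new interior vertices, and give its
edges the next unused numbers. This is possible because $\nu(i) \le i$.
Let $S$ be the vertex set of the resulting graph.

Fix $0 < p < 1$ and let $X_n$ be a random end of edge $n$. For an edge $\{v_{j-1}, v_j\}$ of a path, the
end with odd index has probability $p$. For edge $1$, one specified end has probability $p$.
Put $\rho = p(1-p)$ and $\delta = \min\{p, 1-p\}$.

\begin{Theorem}[Dichotomy]\label{dichotomy}~
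\begin{enumerate}
\item
If $\sum_i \rho^{\ell_i} = \infty$, then $\cE$ is trivial.
\item
If $\sum_i \rho^{\ell_i} < \infty$, there is an $\cE$-measurable sequence $(\hat X_n)$ which almost
surely agrees with $(X_n)$ for all but finitely many $n$. In particular, $\cE$ has no atoms.
\end{enumerate}
\end{Theorem}

\begin{proof}
Orient edge $n$ towards $X_n$. The $i$-th path is directed from $v_0$ to $v_{2\ell_i}$ with
probability $\rho^{\ell_i}$, and in the opposite way with the same probability.

(1) Let $a$, $b$ be the ends of edge $n$, and let $I_i$ be the edge set of a path with $\nu(i) = n$.
The two directed configurations of this path give values of $Z_{I_i}$ which differ by $e_a - e_b$.
Hence $O(P_{I_i}) \ge \rho^{\ell_i}$. The indices with $\nu(i) = n$ form an arithmetic progression and
$\rho^{\ell_i}$ is non-increasing, so the sum over them diverges. Apply Lemma~\ref{coupling}(1).

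(2) Let $G_n$ consist of edge $n$, the paths attached to it, the paths attached to their edges, and so
on. Let $F_i$ be the union of the $G_n$ over the edges $n$ of the $i$-th path.
Then $F_i$ is the series connection of these $G_n$, and $G_n$ is the parallel connection of edge $n$
with the $F_j$ such that $\nu(j) = n$. Each of these graphs meets the rest only at its two ends.

Call $i$ passable if $F_i$ contains a directed path from one end to the other.
Let $a_i^N$ be the probability of this event in the graph built in the first $N$ steps, with
$a_i^N = 0$ for $i > N$. Such a path crosses each $G_n$ of the series, either along edge $n$ or through
a passable $F_j$ with $\nu(j) = n$, in which case $j > i$. By independence,
\[
a_i^N \le 2\rho^{\ell_i} \prod_{n} \Bigl(1 + \delta^{-1}\sum_{\nu(j) = n} a_j^N\Bigr)
\le 2\rho^{\ell_i} \exp\Bigl(\delta^{-1}\sum_{j > i} a_j^N\Bigr),
\]
where $n$ runs over the edges of the $i$-th path.
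Choose $i_0$ with $2e\sum_{j \ge i_0} \rho^{\ell_j} \le \delta$.
Downward induction gives $a_i^N \le 2e\rho^{\ell_i}$ for all $i \ge i_0$.
Letting $N \to \infty$ and using the Borel--Cantelli lemma, we see that almost surely only finitely
many $i$ are passable.

Suppose that edge $n$ lies on a simple directed cycle. If the cycle stays in $G_n$, then some $j$ with
$\nu(j) = n$ is passable. Otherwise the path to which edge $n$ belongs has a passable index.
Thus almost surely only finitely many edges lie on directed cycles.

Call $x \in S^\N$ admissible if $x_n$ is an end of edge $n$ for every $n$.
Let two admissible sequences differ by a finite permutation. The edges on which they disagree form a
finite directed graph with equal in- and out-degrees, hence a union of directed cycles.
It follows that the orbit of $(X_n)$ under finite permutations almost surely contains only finitely
many admissible sequences. Let $(\hat X_n)$ be the lexicographically first of them, for a fixed
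enumeration of $S$, and let it be a fixed sequence on the remaining orbits.
This is an $\cE$-measurable sequence with the required property.
Its law has no atoms, because the law of $(X_n)$ vanishes on countable sets.
\end{proof}

\begin{Corollary}
Given $0 < p_c \le 1/2$, put $\rho_c = p_c(1 - p_c)$ and
$\ell_i = \lceil \log(i+1)/\log(1/\rho_c)\rceil$.
Then $\cE$ is trivial if and only if $p_c \le p \le 1 - p_c$.
\end{Corollary}

\begin{Remark}
In this example the failure of the zero-one law is not detected by variances of additive statistics.
If a real function $f$ on $S$ takes different values at the ends $a$, $b$ of edge $n$, then for every
$p$ the Schwarz inequality gives
\[
\sum_k \operatorname{Var} f(X_k)
\ge \rho\,(f(a) - f(b))^2 \sum_{\nu(i) = n} \frac{1}{2\ell_i} = \infty.
\]
In particular, \eqref{cut} holds on both sides of the transition.
\end{Remark}

\end{document}
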